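\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Schur multipliers of large exponent]{Capable $p$-groups with
Schur multipliers of large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20D15, Secondary 20C25, 20J06}

\begin{abstract}
We ask how large the orders of the elements of $H'$ can be when
$H/Z(H)$ is a finite group of given exponent. For every prime $p$ and
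every $\varepsilon>0$ we construct capable $p$-groups $G$ whose Schur
multiplier has exponent at least $(\exp G)^{3-\varepsilon}$. This
disproves, at every prime, Moravec's conjecture that $\exp M(G)$
divides $(\exp G)^2$. We obtain the same lower bound for the Bogomolov
multiplier.
\end{abstract}

\maketitle

\section{Introduction}

P.~Hall's programme for classifying finite $p$-groups~\cite{hall}
sorts the groups $H$ according to the central quotient $H/Z(H)$, the
commutator subgroup $H'$, and the commutator map that joins them. It
leads to two questions: which groups occur as $H/Z(H)$, and how far
does $H/Z(H)$ control $H'$? The groups in the first question have a
name:

\begin{definition}
A group is \textit{capable} if it is isomorphic to $H/Z(H)$ for some
group~$H$.
\end{definition}

Baer~\cite{baer} determined the capable direct sums of cyclic groups,
and Magidin~\cite{magidin} extended this to nilpotent products of
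cyclic $p$-groups of small class. The latter work also ties the two
questions together. Its necessary condition for capability comes from
bounding the orders of commutators in $H$ by the orders of elements of
$H/Z(H)$. Those bounds grow with the class. Here we study what can be
said with no restriction on the class.

Let $G=H/Z(H)$ be finite. Then $H'/(Z(H)\cap H')$ embeds in $G$, and
$Z(H)\cap H'$ is a quotient of the Schur multiplier $M(G)$. So the
problem is to compare $\exp M(G)$ with $\exp G$. A conjecture
attributed to Schur asserted that the first number divides the second
for all finite groups. It holds in many cases, for instance for
$p$-groups of class at most $2p-2$ with $p$ odd~\cite{xingzheng}.
But Bayes, Kautsky, and Wamsley~\cite{bkw} found a counterexample of
exponent~$4$, and Vaughan-Lee~\cite{vlone,vltwo} found others with
$p=2,3,5$. All of these satisfy $\exp M(G)=p\exp G$, although
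\cite{vltwo} gives computational evidence for a ratio of~$4$ when
$p=2$.

In the other direction, Moravec~\cite{moravec} deduced from the
solution of the restricted Burnside problem that $\exp M(G)$ is
bounded by some function of $\exp G$. He later conjectured that
\begin{equation}
\exp M(G)\ \text{ divides }\ (\exp G)^2
\label{eq:conjecture}
\end{equation}
for every finite group. For $p$-groups, Antony, Komma, and Thomas
proposed the stronger bound $p\exp G$. These are Conjectures~2 and~3
in the survey~\cite{thomas}, which lists the known cases. We show that
both are false for every prime.

\begin{theorem}\label{th:main}
Let $p$ be a prime and let $\varepsilon>0$. For every sufficiently
large integer $a$ there is a finite $p$-group $H$ such that $G=H/Z(H)$
has exponent $p^a$, while $Z(H)\cap H'$ has an element of order at
least $p^{(3-\varepsilon)a}$. In particular, $G$ is capable and
\[ \exp M(G)\geq (\exp G)^{3-\varepsilon}.\]
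\end{theorem}

The proof uses free groups and triangular matrices, and no machine
computation. Write $G=F/R$ with $F$ free. A character of $M(G)$ comes
from a homomorphism $\chi\colon R\to\Q/\Z$ that is invariant under
conjugation. We fix a large power $q$ of $p$ and divide $\chi$ by
about $q^3$, which destroys the invariance. On the $q$-th powers of
elements of $R$ the error has order only about $q^2$. We cancel it by
adding a homomorphism, defined on a subgroup, with prescribed values
on these $q$-th powers. The result is a new group in which the
exponent has grown by a factor of about $q$, and the order of the
character by about~$q^3$.

The correction is made in two rounds, each of which removes a factor
of about $q$ from the error. Both rounds use matrices whose
eigenvalues are $q$-th roots of unity, and they can be combined
without raising the exponent twice provided the eigenvalues do not
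collide. To avoid the collisions we use the fact that a representation
and its dual yield the same function on $q$-th powers, up to sign,
while their eigenvalues are inverse to each other.

The theorem has two limitations. The groups are very large, and we do
not estimate the first exponent at which (\ref{eq:conjecture}) fails.
We also do not decide whether some higher power of $\exp G$ is a valid
bound.

Section~\ref{sec:defs} fixes the notation. In
Section~\ref{sec:powers} we construct homomorphisms with prescribed
values on powers, and in Section~\ref{sec:invariant} we bring in the
action of~$F$. Section~\ref{sec:marked} describes the data carried
through the induction, and Section~\ref{sec:main} contains the
inductive step and the proof of Theorem~\ref{th:main}.
Section~\ref{sec:applic} treats Burnside groups and Bogomolov
multipliers, and Section~\ref{sec:questions} lists some open problems.
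The matrix calculations needed in Section~\ref{sec:powers} are
independent of the rest, and are collected in
Appendix~\ref{app:matrices}. The two results on which
Theorem~\ref{th:main} rests are Theorems~\ref{th:gluing}
and~\ref{th:step}.

\section{Definitions and notation\label{sec:defs}}

The prime $p$ is fixed, and $v_p$ is the $p$-adic valuation. The
letters $q$, $P$, and $L$ denote powers of $p$, and $q>1$. All free
groups have finite rank. We write $w^h=h^{-1}wh$ and
$[x,y]=x^{-1}y^{-1}xy$, and $\langle\zeta\rangle^F$ is the normal
closure of $\zeta$ in~$F$. For a subset $\Omega$ of a group,
$\Omega^P$ is the \textit{set} of its $P$-th powers. If $d$ is an
integer modulo $p^s$, we read $d/p^s$ in~$\Q/\Z$.

For a free group $R$, let $\Phi(R)$ be the subgroup generated by the
commutators and the $p$-th powers. We put $V(R)=R/\Phi(R)$, written
additively, and denote the class of $w$ in $V(R)$ by~$\overline{w}$.

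\begin{definition}
A \textit{height modulo $q$} on a free group $R$ is a surjective
homomorphism $\psi\colon R\to\Z/q$. We set
\[ U(\psi)=\psi^{-1}(1),\qquad
X(\psi)=\{x\in V(R)\mid \psi(x)\equiv 1 \bmod p\}.\]
\end{definition}

Let $f$ be a function on a subset of $F$ that is closed under
conjugation. Its conjugate $f^h$ is given by $f^h(w^h)=f(w)$. We call
$f$ \textit{$E$-invariant} if $f^h=f$ for all $h\in E$, and
\textit{invariant} if it is $F$-invariant. A family $(f_i)$ indexed by
an $F$-set is \textit{equivariant} if $f_{i^h}=f_i^h$. To give such a
family it is enough to choose, for one $i$ in each orbit, a function
invariant under the stabiliser of~$i$.

\subsection*{The Schur multiplier}

Let $G=F/R$ be a finite $p$-group, with $F$ free. Hopf's formula says
that $M(G)=(R\cap F')/[R,F]$, and this is a finite $p$-group. Since
$\Q/\Z$ is divisible, $\exp M(G)\geq p^n$ if and only if there are an
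invariant homomorphism $\chi\colon R\to\Q/\Z$ and an element
$\zeta\in R\cap F'$ such that $\chi(\zeta)$ has order at least~$p^n$.

\subsection*{Open subgroups and realisable functions}

A subgroup $R_0$ of $R$ is \textit{$m$-open} if it has finite index
and contains $g^{p^m}$ for all $g\in R$. Equivalently, it contains a
normal subgroup whose quotient is finite of exponent dividing~$p^m$.
In that case, $g^i\in R_0$ with $p\nmid i$ implies $g\in R_0$.
Finite intersections and inverse images of $m$-open subgroups are
$m$-open. An $m'$-open subgroup of an $m$-open subgroup is
$(m+m')$-open.

\begin{definition}
Let $\Omega\subseteq R$. A function $f\colon\Omega\to\Q/\Z$ is
\textit{$L$-realisable with bound $m$} if there are a subgroup
$R_0\leq R$ containing $\Omega^L$ and a homomorphism
$\chi\colon R_0\to\Q/\Z$, whose kernel is $m$-open in $R$, such that
\[ \chi(w^L)=f(w)\qquad\text{for all $w\in\Omega$.}\]
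\end{definition}

A quantity is \textit{bounded} if it is bounded in terms of $p$ and
the numerical parameters under discussion, independently of the groups
and functions involved. In particular, bounds never depend on ranks or
indices. The terms \textit{boundedly open} and \textit{boundedly
realisable} are used in the same sense.

\begin{lemma}\label{lem:rules}
Let $R$ be a free group and $\Omega\subseteq R$.
\begin{itemize}
\item[(i)] The functions on $\Omega$ that are $L$-realisable with
bound $m$ form a group under addition.
\item[(ii)] Let $R_1$ be $m'$-open in $R$ and contain $\Omega^P$. If
a function $f$ on $\Omega^P$ is $L$-realisable in $R_1$ with bound
$m$, then $w\mapsto f(w^P)$ is $PL$-realisable in $R$ with bound
$m+m'$.
\item[(iii)] If $f$ is $L$-realisable, then $Pf$ is $PL$-realisable
with the same bound.
\item[(iv)] Every homomorphism $R\to p^{-s}\Z/\Z$ is $L$-realisable
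with bound $s+v_p(L)$.
\item[(v)] If $d$ is integer-valued and $d/p^s$ is $L$-realisable with
bound $m$, there are an $m$-open subgroup $R_0\supseteq\Omega^L$ and
a homomorphism $\nu\colon R_0\to\Z$ with
$\nu(w^L)\equiv d(w)\pmod{p^s}$ for $w\in\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), intersect the domains and add the homomorphisms. Clauses (ii)
and (iii) are immediate. For (iv), lift the homomorphism to
$p^{-s}\Z$ and divide by~$L$. For (v), restrict $\chi$ to
$\chi^{-1}(p^{-s}\Z/\Z)$, which is a free group, and lift.
\end{proof}

\begin{lemma}\label{lem:equivariant}
Let $R$ be a normal subgroup of finite index in $F$, and let
$\Omega\subseteq R$ be closed under conjugation by~$F$. Let $(f_i)$ be
a finite equivariant family of functions on $\Omega$, and suppose that
$\chi_i$ shows $f_i$ to be $L$-realisable with bound~$m$. Let $K$ be
the largest normal subgroup of $F$ contained in every $\ker\chi_i$.
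Then $R_1=K\langle\Omega^L\rangle$ is normal in $F$ and $m$-open in
$R$, and the restrictions of the $\chi_i$ to $R_1$ form an equivariant
family. The group $\chi_i(R_1)$ is generated by the values of~$f_i$.
\end{lemma}

\begin{proof}
The subgroup $K$ is a finite intersection of $m$-open subgroups
of~$R$. The identity $\chi_{i^h}(u^h)=\chi_i(u)$ holds for $u\in K$
and for $u\in\Omega^L$, and both sides are homomorphisms in~$u$.
\end{proof}

\section{Prescribing values on powers\label{sec:powers}}

Throughout this section $R$ is a free group. We construct two kinds of
realisable functions, and then show that they can be multiplied.

Let $\psi$ be a height modulo $q$ on $R$, let $k\geq 0$, and put
\[ A_k=\Z[t_1,\ldots,t_k]/(t_1^q-1,\ldots,t_k^q-1).\]
A tuple $t=(t_1,\ldots,t_k)$ of complex $q$-th roots of unity is
\textit{regular} if $1,t_1,\ldots,t_k$ are distinct. For $y\in A_k$
define
\[ \Tr(y)=(-1)^k\sum_{t\text{ regular}}y(t).\]

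\begin{definition}
A \textit{triangular representation of length $k$} is a homomorphism
$\rho$ from $R$ to the invertible upper triangular matrices of size
$k+2$ over $A_k$, such that $\rho(w)$ has diagonal
\[ (1,t_1^{\psi(w)},\ldots,t_k^{\psi(w)},1).\]
For $w\in U(\psi)$, let $y_\rho(w)$ be the top right entry of
\[ (\rho(w)-1)(\rho(w)-t_1)\cdots(\rho(w)-t_k),\]
and let $\tau_\rho(w)=\Tr(y_\rho(w))$. We write $\T_k(R,\psi)$ for the
additive group of functions on $U(\psi)$ generated by the $\tau_\rho$
with $\rho$ of length at most~$k$.
\end{definition}

When every $t_i$ is set equal to $1$, the superdiagonal entries of
$\rho$ become homomorphisms $\ell_0,\ldots,\ell_k\colon R\to\Z$. Any
$k+1$ homomorphisms arise in this way, because $R$ is free. In
length~$0$ we have $\tau_\rho=\ell_0$. Note also that $\T_k$ is
preserved by composition with any homomorphism that respects the
heights.

The next two results are proved in Appendix~\ref{app:matrices}.

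\begin{prop}\label{prop:triangular}
Let $\rho$ be a triangular representation of length~$k$.
\begin{itemize}
\item[(i)] The function $\tau_\rho$ is integer-valued and
$R$-invariant.
\item[(ii)] $\tau_\rho(w)\equiv k!\,\ell_0(w)\cdots\ell_k(w)\pmod q$
for $w\in U(\psi)$.
\item[(iii)] For each $s$, the function $\tau_\rho/p^s$ is
$q$-realisable, with a bound that depends only on $p$, $k$, $q$,
and~$s$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:product}
For each $k\geq1$ there is a positive integer $N=N(k)$ with the
following property. Let $R_1$ be $m$-open in $R$, and let $\psi$ and
$\psi_1$ be heights modulo $q$ on $R$ and $R_1$ with
$U(\psi)^P\subseteq U(\psi_1)$. Let
$\nu_1,\ldots,\nu_k\colon R_1\to\Z$ be homomorphisms. Then there is a
function $J\colon U(\psi)\to\Z$ such that
\[ J(w)\equiv N\nu_1(w^P)\cdots\nu_k(w^P)\pmod q,\]
and such that $\tau J/q^2$ is $Pq$-realisable for every
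$\tau\in\T_k(R,\psi)$. The bound depends only on $p$, $k$, $q$, $P$,
and~$m$.
\end{prop}

It will matter that $N$ does not depend on $q$, and that the same $J$
serves for all~$\tau$.

Our second kind of function detects the class of an element in~$V(R)$.
The idea that a power map of fixed exponent can compute an arbitrary
function on an elementary abelian quotient goes back, for $p=2$, to
the examples of Bryant~\cite{bryant} and Kleiman~\cite{kleiman} in the
theory of varieties.

\begin{lemma}\label{lem:modp}
Let $0\neq x\in V(R)$. There is a boundedly $p^2$-realisable function
$R\setminus\Phi(R)\to p^{-1}\Z/\Z$ that is nonzero at $w$ exactly when
$\overline{w}\in\langle x\rangle$.
\end{lemma}

\begin{proof}
Write $V=V(R)$. Since $R$ is free, we can attach to each $w\in R$ a
function $D_w\colon V\to V$ so that
\[ D_{uw}(y)=D_u(y)+D_w(y-\overline{u}),\]
and so that, for $w$ in a free basis, $D_w$ takes the value
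$\overline{w}$ at $0$ and vanishes elsewhere. Then for all $w\in R$,
\[ \sum_{y\in V}D_w(y)=\overline{w}\qquad\text{and}\qquad
D_{w^p}(y)=\sum_{i=0}^{p-1}D_w(y-i\overline{w}).\]
Choose a linear form $\ell\colon V\to\Z/p$ with $\ell(x)\neq0$. For
$u\in\Phi(R)$ put
\[ S(u)=\sum_{Y}\prod_{y\in Y}\ell(D_u(y)),\]
where $Y$ runs over the cosets of $\langle x\rangle$ in~$V$.

Let $\overline{w}\neq0$. The function $D_{w^p}$ is unchanged under
translation by $\overline{w}$. If
$\overline{w}\notin\langle x\rangle$, this translation permutes the
cosets in orbits of size $p$, so $S(w^p)=0$. If
$\overline{w}\in\langle x\rangle$, then
\[ S(w^p)=\sum_Y\Bigl(\sum_{y\in Y}\ell(D_w(y))\Bigr)^p
=\ell(\overline{w})\neq0.\]

Each term of $S$ is a product of $p$ homomorphisms $\Phi(R)\to\Z/p$.
As $\Phi(R)$ is free, they form the superdiagonal of a unitriangular
representation of degree $p+1$ over $\Z/p$. The $p$-th power of such a
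matrix differs from the identity only in the top right entry, which is
the product of the superdiagonal entries. So $S/p$ is boundedly
$p$-realisable in $\Phi(R)$, and Lemma~\ref{lem:rules}(ii) finishes
the proof.
\end{proof}

To improve the precision we use the usual polynomials for lifting
idempotents. For $j\geq1$ let
\[ \omega_j(S,T)=\sum_{i=j}^{2j-1}\binom{2j-1}{i}S^iT^{2j-1-i}.\]
Then
\begin{equation}
\omega_j\equiv0\pmod{S^j},\qquad
\omega_j\equiv(S+T)^{2j-1}\pmod{T^j}.
\label{eq:omega}
\end{equation}

\begin{lemma}\label{lem:indicator}
Let $0\neq x\in V(R)$, let $\ell\colon R\to\Z$ be a homomorphism, and
let $b\geq1$. Define $f$ on $R\setminus\Phi(R)$ by
$f(w)=\ell(w)/p^b$ if $\overline{w}\in\langle x\rangle$, and $f(w)=0$
otherwise. Then $f$ is $p^{3b+2}$-realisable, with a bound that
depends only on $p$ and~$b$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:modp} and Lemma~\ref{lem:rules}(v) to each
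subgroup $Y$ of order $p$ in $V(R)$. This gives a boundedly open
subgroup $R_2$ and homomorphisms $\nu_Y\colon R_2\to\Z$ such that, for
$w\notin\Phi(R)$, we have $w^{p^2}\in R_2$, and $\nu_Y(w^{p^2})$ is
prime to $p$ exactly when $\overline{w}\in Y$. Shrinking $R_2$, we may
assume that $\ell(R_2)\subseteq p^2\Z$. Let
$\nu=\nu_{\langle x\rangle}$ and $\eta=\sum_Y\nu_Y$, and let $\psi$ be
$\eta$ modulo $p^{3b}$.

Put $k=2b-1$ and $d=v_p(k!)$, so that $d<2b$. By
Proposition~\ref{prop:triangular} there is $\tau\in\T_k(R_2,\psi)$
with
\[ \tau\equiv k!\,p^{-2}\ell\cdot\omega_b(\nu,\eta-\nu)
\pmod{p^{3b}}.\]
If $w\notin\Phi(R)$ and $w^{p^2}\in U(\psi)$, then (\ref{eq:omega})
gives
\[ \tau(w^{p^2})/p^{b+d}=(k!/p^d)f(w).\]
The integer $k!/p^d$ is prime to~$p$. So by
Proposition~\ref{prop:triangular}(iii), the restriction of $f$ to
these elements is boundedly $p^{3b+2}$-realisable, say by~$\chi$.

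Every $w\notin\Phi(R)$ has a power $w^i$ of this kind with $p\nmid i$,
because $\eta(w^{p^2})$ is prime to~$p$. Hence $w^{p^{3b+2}}$ is in
the domain of~$\chi$. Since $f(w^i)=if(w)$ and the image of $\chi$ is
a $p$-group, $\chi$ realises $f$ at $w$ as well.
\end{proof}

We now introduce parameters that will be used for the rest of the
paper. Given positive integers $j$ and $b$, set
\begin{equation}
k=2j-1,\qquad q=p^{bj},\qquad P=p^{3b+2},\qquad N=N(k).
\label{eq:parameters}
\end{equation}
Let $\psi$ be a height modulo~$q$. For $x\in X(\psi)$, let $1_x$ be
the function on $U(\psi)$ that is $1$ when $\overline{w}=x$ and $0$
otherwise. Taking for $\ell$ a lift of $\psi$ in
Lemma~\ref{lem:indicator}, and using Lemma~\ref{lem:rules}(iv), we see
that
\begin{equation}
\text{$1_x/p^b$ and $1/q$ are boundedly $P$-realisable on $U(\psi)$.}
\label{eq:indicators}
\end{equation}

\begin{theorem}\label{th:gluing}
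Assume \textup{(\ref{eq:parameters})}. Let $\psi$ be a height modulo
$q$ on $R$, and let $\Omega\subseteq U(\psi)$. For each $x\in X(\psi)$
let $\tau_x\in\T_k(R,\psi)$, and suppose that these functions are
congruent to one another modulo $q$ on~$\Omega$. Then the function
\[ w\longmapsto N\tau_{\overline{w}}(w)/q^2\]
is $Pq$-realisable on $\Omega$, with a bound that depends only on $p$,
$j$, and~$b$.
\end{theorem}

\begin{proof}
By (\ref{eq:indicators}) and Lemma~\ref{lem:rules}(v), there are a
boundedly open subgroup $R_1\supseteq U(\psi)^P$ and homomorphisms
$\nu_x,\eta\colon R_1\to\Z$ with
\[ \nu_x(w^P)\equiv1_x(w)\pmod{p^b},\qquad \eta(w^P)\equiv1\pmod q.\]
By (\ref{eq:omega}), the value of $\omega_j(\nu_x,\eta-\nu_x)$ at
$w^P$ is congruent to $1_x(w)$ modulo~$q$. Apply
Proposition~\ref{prop:product} to each monomial of $\omega_j$. We
obtain functions $J_x\equiv N1_x\pmod q$ such that $\tau J_x/q^2$ is
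boundedly $Pq$-realisable for all $\tau\in\T_k(R,\psi)$.

Fix one index $x_0$. On $\Omega$, both $\tau_x-\tau_{x_0}$ and
$J_x-N1_x$ are divisible by~$q$. Therefore
\[ N\tau_{\overline{w}}(w)\equiv N\tau_{x_0}(w)
+\sum_x(\tau_x-\tau_{x_0})(w)J_x(w)\pmod{q^2}.\]
After division by $q^2$, each term of the sum is boundedly
$Pq$-realisable. So is the first term, by
Proposition~\ref{prop:triangular}(iii) and Lemma~\ref{lem:rules}(iii)
applied to $\tau_{x_0}/(Pq^2)$.
\end{proof}

\section{Invariant heights\label{sec:invariant}}

In this section $F$ is a nontrivial free group, and $R$ is a normal
subgroup such that $F/R$ is a finite $p$-group. If $C$ is a finite
group acting on a module, a \textit{norm} is an element of the form
$\sum_{h\in C}y^h$.

\begin{lemma}\label{lem:stabiliser}
Let $\psi$ be an invariant height modulo $q$ on $R$, where $q$ is any
power of~$p$. Let $E$ be the stabiliser in $F$ of an element
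$x\in X(\psi)$, and let $C=E/R$.
\begin{itemize}
\item[(i)] The group $C$ is cyclic.
\item[(ii)] The group $\Hom(R,\Z)$ has a basis permuted by~$C$. Hence
a homomorphism $R\to\Z/p^b$ that is invariant under a subgroup of $C$
lifts to a homomorphism $R\to\Z$ invariant under that subgroup.
\item[(iii)] For $i\geq1$, each $C$-invariant element of
$\Hom(R,\Z/q)^{\otimes i}$ is the sum of a norm and a multiple of
$\psi^{\otimes i}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $C$ is nontrivial. View $E$ as the fundamental
group of a bouquet of circles. Then $V(R)$ is the space of cycles
modulo $p$ in a covering graph on which $C$ acts freely. An invariant
cycle is the full inverse image of a cycle in the bouquet, so $x$ is
the transfer of some $g\in E$. Since $R/\ker\psi$ is central in
$E/\ker\psi$, the transfer into it is the $|C|$-th power map. Thus
$\psi(g^{|C|})$ is prime to~$p$. This forces $gR$ to have order $|C|$,
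which proves~(i).

By the Euclidean algorithm, $E$ has a free basis $g_1,\ldots,g_d$ with
$g_2,\ldots,g_d\in R$. Then $R$ is freely generated by $z=g_1^{|C|}$
and the conjugates of $g_2,\ldots,g_d$ by $g_1^r$, $0\leq r<|C|$. In
$R/R'$, the group $C$ fixes $z$ and permutes the rest of this basis
freely. The dual basis gives~(ii).

The fixed vector $x$ is a combination of $\overline{z}$ and of sums
over free orbits, and $\psi$ vanishes modulo $p$ on the latter. So
$\psi(z)$ is a unit. The basis of the $i$-th tensor power has one
fixed element, and the others are permuted freely. The coefficient of
the fixed element in $\psi^{\otimes i}$ is the unit $\psi(z)^i$, and
(iii) follows.
\end{proof}

\begin{corollary}\label{cor:exact}
In the situation of Lemma~\ref{lem:stabiliser}, let
$\Theta\in\Hom(R,\Z/q)^{\otimes(k+1)}$ be $E$-invariant. Then there is
an $E$-invariant function $\sigma\in\T_k(R,\psi)$ such that
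\[ \sigma(w)\equiv k!\,\Theta(w,\ldots,w)\pmod q
\qquad\text{for $w\in U(\psi)$.}\]
\end{corollary}

\begin{proof}
Write $\Theta=r\psi^{\otimes(k+1)}+\sum_{h\in C}\Theta_0^h$, and let
$\eta\colon R\to\Z$ be an $E$-invariant lift of~$\psi$. By
Proposition~\ref{prop:triangular}, some $\sigma_0\in\T_k(R,\psi)$ is
congruent to $k!\,\Theta_0(w,\ldots,w)$ modulo~$q$. It is
$R$-invariant, so we may take
$\sigma=k!\,r\eta+\sum_{h\in C}\sigma_0^h$.
\end{proof}

Invariant heights are easy to find if we may pass to a subgroup.

\begin{prop}\label{prop:height}
For each $q$ there is $a_0\geq1$ with the following property. If $F/R$
has exponent dividing $p^a$, then $F$ has a normal subgroup $R_2$ that
is $a_0$-open in $R$ and carries an invariant height $\psi$ modulo
$q$, such that every $g\in F\setminus R$ has a power $g^i\in U(\psi)$
with $1\leq v_p(i)\leq a+a_0$.
\end{prop}

\begin{proof}
Let $\Omega=R\setminus\Phi(R)$. If $gR$ has order $o>1$, then
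$g^o\in\Omega$. Indeed, the map $\langle g\rangle R\to\Z/o$ lifts to a
homomorphism $\eta$ into $\Z$, and $\eta/o$ is a homomorphism
$R\to\Z$ whose value at $g^o$ is prime to~$p$.

A $p$-group that normalises a group of order $p$ centralises it. So we
can choose one generator in each subgroup of order $p$ of $V(R)$, in
such a way that $F$ permutes the chosen generators. For $w\in\Omega$
write $\overline{w}=rx$ with $x$ a chosen generator, and put
$f(w)=r/p$. This function is invariant and nowhere zero, and it is
boundedly $p^5$-realisable by Lemma~\ref{lem:indicator}.
Lemma~\ref{lem:equivariant} now gives a normal subgroup $R_1$,
boundedly open in $R$, with an invariant height $\psi_1$ modulo $p$
that does not vanish on $\Omega^{p^5}$.

By Lemma~\ref{lem:stabiliser}(ii), there is an equivariant family of
lifts $\eta_x\colon R_1\to\Z$ of $\psi_1$, indexed by $X(\psi_1)$. If
$\psi_1(u)\neq0$, let $x$ be the element of $X(\psi_1)$ in
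$\langle\overline{u}\rangle$, and put $f_1(u)=\eta_x(u)/q$. This
function is invariant and its values have order~$q$. By
Lemma~\ref{lem:indicator} it is boundedly $p^2q^3$-realisable.
Applying Lemma~\ref{lem:equivariant} again, we obtain $R_2$ and an
invariant height $\psi$ whose value at $w^{p^7q^3}$ is a unit for
every $w\in\Omega$. A further power, with exponent prime to $p$, lies
in~$U(\psi)$.
\end{proof}

\section{Marked presentations\label{sec:marked}}

Fix the parameters (\ref{eq:parameters}). Creating a height raises the
exponent of the group, so we want to keep the same height through many
steps of the construction. The following definition records what has
to be carried along.

\begin{definition}
Let $a,m\geq1$. A \textit{marked presentation of type $(a,m)$} is a
quintuple $(F,R,\psi,\chi,\zeta)$ in which:
\begin{itemize}
\item[(i)] $F$ is free, $R$ is normal in $F$, and $F/R$ is a finite
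$p$-group;
\item[(ii)] $\psi$ is an invariant height modulo $q$ on $R$, and
$\chi\colon R\to\Q/\Z$ is an invariant homomorphism;
\item[(iii)] $\zeta\in R\cap F'$ and $\psi(\zeta)=0$;
\item[(iv)] for each $g\in F$, either $g^{p^m}\in R$, or
$g^i\in U(\psi)$ for some $i$ with $1\leq v_p(i)\leq a$.
\end{itemize}
It has \textit{weight $n$} if $\chi(\zeta)$ has order~$p^n$.
\end{definition}

In this situation $F/R$ has exponent dividing $p^{\max(a,m)}$, and its
multiplier has exponent at least~$p^n$. Conversely:

\begin{lemma}\label{lem:start}
There is an integer $a_1$, depending only on $p$ and $q$, with the
following property. If a finite group $G$ has exponent dividing $p^a$
and $\exp M(G)\geq p^n$, where $n>a_1$, then there is a marked
presentation of type $(a+a_1,a_1)$ and weight at least $n-a_1$.
\end{lemma}

\begin{proof}
Write $G=F/R$, and choose $\chi$ and $\zeta$ as in
Section~\ref{sec:defs}. Take $R_2$, $\psi$, and $a_0$ from
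Proposition~\ref{prop:height}, and put $a_1=a_0+v_p(q)$. Restrict
$\chi$ to $R_2$, and replace $\zeta$ by $\zeta^{p^{a_1}}$.
\end{proof}

The homomorphisms constructed in Section~\ref{sec:powers} need not
vanish on $\zeta$, and replacing $\zeta$ by a power on which they do
would lower the weight too much. The next lemma avoids this loss. It
imitates the fact that a class in $H^2$ of a closed surface, with
finite coefficients, vanishes on a cover of suitable degree.

\begin{lemma}\label{lem:enlarge}
Let $(F,R,\psi,\chi,\zeta)$ be a marked presentation, and let $K$ be a
normal subgroup of $p$-power index in~$F$. Let $Q$ be an elementary
abelian $p$-group with $|Q|\geq|F:K|$. Then there are a free group
$F^+$, a normal subgroup $F_0$ with $F^+/F_0\cong Q$, homomorphisms
$\pi\colon F^+\to F$ and $\pi'\colon F_0\to F$, and an element
$\zeta^+\in(F^+)'$, such that:
\begin{itemize}
\item[(i)] $\pi(F_0)=F$ and $\pi(\zeta^+)=\zeta$;
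\item[(ii)] $\pi$ and $\pi'$ agree on $F_0$ modulo
$\langle\zeta\rangle^F$;
\item[(iii)] $\pi'$ maps $\langle\zeta^+\rangle^{F^+}$ into~$K$.
\end{itemize}
Put $R^+=F_0\cap\pi^{-1}(R)$. Then $F^+/R^+\cong F/R\times Q$, and
$(F^+,R^+,\psi\pi,\chi\pi,\zeta^+)$ is a marked presentation of the
same type and weight. Moreover, $R^+=(\pi')^{-1}(R)$, and
$\psi\pi'=\psi\pi$ on~$R^+$.
\end{lemma}

\begin{proof}
Let $F_Q$ be a free group mapping onto $Q$, and let
$F^+=F*F_Q*\langle z\rangle$. Let $\pi$ be the retraction onto $F$
that kills $F_Q$ and~$z$. Map $F^+$ to the wreath product $F\wr Q$ by
sending $F$ to the diagonal of the base group, $F_Q$ onto $Q$, and $z$
to the element with $\zeta$ in the first coordinate and $1$ in the
others. Let $F_0$ be the inverse image of the base group, and let
$\pi'$ be given by the first coordinate. Modulo
$\langle\zeta\rangle^F$, every coordinate is given by $\pi$; this
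is~(ii).

Put $\zeta^+=\zeta\prod_y[y,z]$, where $y$ runs over representatives
in $F_Q$ of the elements of~$Q$. Then (i) holds. Since
$[y,z]=(z^y)^{-1}z$, the image of $\zeta^+$ in the wreath product is
$(\zeta^{|Q|},1,\ldots,1)$, which gives~(iii). The remaining claims
follow from (i) and (ii), together with the fact that $F_0$ contains
all $p$-th powers.
\end{proof}

We call this an \textit{enlargement with respect to $K$}. In using it
we pull back $\chi$ along $\pi$, and the correction terms
along~$\pi'$.

Next we divide $\chi$ by a power of~$p$. The quotient cannot be
expected to be invariant, but it can be made invariant under any given
cyclic subgroup.

\begin{lemma}\label{lem:divide}
Let $s\geq1$, and suppose there is a marked presentation of type
$(a,m)$ and weight $n\geq1$. Then there are a marked presentation
$(F,R,\psi,\chi,\zeta)$ of the same type with $\zeta\in\Phi(R)$, and
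an element $\theta\in\Q/\Z$ of order $p^{n+s-1}$, with the following
property. Let $\LL$ be the finite $F$-set of homomorphisms
$\lambda\colon R\to\Q/\Z$ such that
\[ p^s\lambda=\chi,\qquad
\lambda(\zeta^g)=\theta\quad\text{for all $g\in F$.}\]
Then every subgroup $E\leq F$ with $ER/R$ cyclic fixes a point
of~$\LL$.
\end{lemma}

\begin{proof}
Start with the given presentation. After an enlargement with $Q$
sufficiently large, every cyclic subgroup of $F/R$ has index divisible
by $p^{n+s}$. Choose $\theta_0$ of order $p^{n+s}$ with
$p^s\theta_0=\chi(\zeta)$. Form $F^*$ by adjoining to $F$ a new free
generator $z_h$ for each $h$ in a transversal of $R$, and let
$\pi\colon F^*\to F$ kill the $z_h$. Put
\[ \zeta^*=\zeta\prod_h[z_h,h].\]

Let $R\leq E\leq F$ with $E/R$ cyclic. Then $E/\ker\chi$ is abelian,
so $\chi$ extends to~$E$. As $E$ is free, there is a homomorphism
$\lambda\colon E\to\Q/\Z$ with $p^s\lambda=\chi$ on~$R$. The function
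\[ gE\longmapsto\theta_0-\lambda(\zeta^g)\]
on $F/E$ has values in $p^{-s}\Z/\Z$. Its values add up to zero,
because $|F:E|\theta_0=0$ and the transfer $F\to E/E'$ kills
$\zeta\in F'$. Since $F/R$ is transitive on $F/E$, it can therefore be
written as
\[ gE\longmapsto\sum_h\bigl(f_h(hgE)-f_h(gE)\bigr)\]
for suitable functions $f_h\colon F/E\to p^{-s}\Z/\Z$.

The kernel of $\pi$ is freely generated by the $z_h^g$ with $g\in F$.
So $\lambda$ extends to a homomorphism on $\pi^{-1}(E)$ with
$\lambda(z_h^g)=f_h(gE)$. The extension takes the value $\theta_0$ on
every conjugate of $\zeta^*$, and satisfies $p^s\lambda=\chi\pi$ on
$\pi^{-1}(R)$. Thus
$(F^*,\pi^{-1}(R),\psi\pi,\chi\pi,(\zeta^*)^p)$ and $\theta=p\theta_0$
are as required.
\end{proof}

\section{The main construction\label{sec:main}}

We keep the parameters (\ref{eq:parameters}), and define $L$ and $s$
by
\[ L=P^2q,\qquad p^s=Lq^2.\]
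In this section ``bounded'' means bounded in terms of $p$, $j$,
and~$b$. The first result produces an invariant function to which
Theorem~\ref{th:gluing} applies.

\begin{prop}\label{prop:first}
Suppose there is a marked presentation of type $(a,m)$ and weight
$n\geq1$. Then there is one of the same type, say
$(F,R,\psi,\chi,\zeta)$, together with the following data.
\begin{itemize}
\item[(i)] A homomorphism $\lambda\colon R\to\Q/\Z$ such that
$p^s\lambda$ is invariant, $\lambda$ is constant on the conjugates of
$\zeta$, and the order of $\lambda(\zeta)$ is a power of $p$ not less
than $p^{n+s-3-v_p(k!)}$.
\item[(ii)] A normal subgroup $R_1$ of $F$, boundedly open in $R$,
with an invariant height $\psi_1$ modulo $q$ such that
$U(\psi)^P\subseteq U(\psi_1)$.
\item[(iii)] Functions $\tau_x\in\T_k(R_1,\psi_1)$, for
$x\in X(\psi_1)$, that are congruent to one another modulo $q$ on
$U(\psi)^P$.
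\end{itemize}
For $w\in U(\psi)$ put $f(w)=\tau_x(w^P)/p^s\in\Q/\Z$, where $x$ is
the class of $w^P$ in $V(R_1)$. The data can be chosen so that:
\begin{itemize}
\item[(iv)] $f$ is constant on cosets of $\langle\zeta\rangle^F$, and
$\lambda+f$ is invariant.
\end{itemize}
\end{prop}

\begin{proof}
Begin with the presentation, the element $\theta$, and the set $\LL$
given by Lemma~\ref{lem:divide}. Write $U=U(\psi)$. By
Lemma~\ref{lem:stabiliser}(i), there is an equivariant family
$(\lambda_y)$ in $\LL$, indexed by $y\in X(\psi)$. So the function
$\varphi(w)=\lambda_{\overline{w}}(w)$ on $U$ is invariant. For
$\lambda\in\LL$, define $d_\lambda\colon U\to\Z/p^s$ by
\[ \varphi-\lambda=d_\lambda/p^s.\]
The family $(d_\lambda)$ is equivariant. Each $d_\lambda$ is constant
on cosets of $\langle\zeta\rangle^F$, since $\zeta\in\Phi(R)$ and all
members of $\LL$ agree on $\langle\zeta\rangle^F$.

By (\ref{eq:indicators}), Lemma~\ref{lem:rules}(iv), and
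Lemma~\ref{lem:equivariant}, there is a normal subgroup
$R_1\supseteq U^P$ of $F$, boundedly open in $R$, which carries an
invariant height $\psi_1$ modulo $q$ and equivariant families of
homomorphisms
\[ \nu_y\colon R_1\to\Z/p^b,\qquad
\mu_{\lambda,\lambda'}\colon R_1\to\Z/p^s,\]
such that, for $w\in U$,
\[ \psi_1(w^P)=1,\quad \nu_y(w^P)=1_y(w),\quad
\mu_{\lambda,\lambda'}(w^P)/p^s=(\lambda-\lambda')(w).\]

Let $x\in X(\psi_1)$ have stabiliser~$E$. Then $E/R_1$ is cyclic, so
$E$ fixes some $\lambda=\lambda(x)$ in~$\LL$. By
Lemma~\ref{lem:stabiliser}(ii), the family $(\nu_y)$ lifts to an
$E$-equivariant family $\widetilde\nu_y\colon R_1\to\Z/q$. The tensor
\[ \Theta=\sum_{y\in X(\psi)}\sum_{i=j}^{k}\binom{k}{i}\,
\widetilde\nu_y^{\,\otimes i}\otimes
(\psi_1-\widetilde\nu_y)^{\otimes(k-i)}\otimes
\mu_{\lambda_y,\lambda},\]
read modulo $q$, is $E$-invariant. By (\ref{eq:omega}), its value at
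$(w^P,\ldots,w^P)$ is $d_\lambda(w)$ modulo~$q$.
Corollary~\ref{cor:exact} now gives an $E$-invariant function
$\sigma_x\in\T_k(R_1,\psi_1)$ with
\begin{equation}
\sigma_x(w^P)\equiv k!\,d_{\lambda(x)}(w)\pmod q
\qquad\text{for $w\in U$.}
\label{eq:local}
\end{equation}

These functions need not be constant on cosets of
$\langle\zeta\rangle^F$, so we pass to an enlargement. Only finitely
many triangular representations occur in the $\sigma_x$, and modulo
$p^s$ their images are finite $p$-groups. Choose a normal subgroup $K$
of $p$-power index in $F$ that lies in the kernels of these
reductions, of $\psi_1$, and of all the $\mu_{\lambda,\lambda'}$.
Enlarge with respect to $K$, and write $U^+=U(\psi\pi)$.

The homomorphism $\psi_1\pi'/q$ realises the constant function $1/q$
on~$U^+$. Hence Lemma~\ref{lem:equivariant} gives a normal subgroup
$R_1^+$ of $F^+$, boundedly open in $R^+$, on which
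$\psi_1^+=\psi_1\pi'$ is an invariant height. It contains $(U^+)^P$,
and by Lemma~\ref{lem:enlarge}(iii) it contains~$\zeta^+$.

Call a function $g\colon U^+\to\Q/\Z$ \textit{admissible} if it can be
written as
\[ g(w)=k!\,\lambda(\pi w)+\sigma(w^P)/p^s,\]
where $\lambda\in\LL$ and $\sigma\in\T_k(R_1^+,\psi_1^+)$, the
function $\sigma$ is constant modulo $p^s$ on cosets of
$\langle\zeta^+\rangle^{F^+}$, and
\[ \sigma(w^P)\equiv k!\,d_\lambda(\pi w)\pmod q
\qquad\text{for $w\in U^+$.}\]
Conjugates of admissible functions are admissible. Fix
$\lambda_0\in\LL$. Every admissible function has such an expression
with $\lambda=\lambda_0$: it suffices to add $k!\,\widetilde\mu\pi'$
to $\sigma$, where $\widetilde\mu\colon R_1\to\Z$ lifts
$\mu_{\lambda,\lambda_0}$. Here we use that $\lambda-\lambda_0$ takes
the same value at $\pi w$ and at~$\pi'w$.

Let $x\in X(\psi_1^+)$ have stabiliser $E$ in $F^+$, and put
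$E_0=E\cap F_0$. Since $E/R_1^+$ is cyclic and $Q$ has exponent $p$,
we have $E=E_0\langle h\rangle$ for some $h$ with $h^p\in E_0$. The
map $\pi'$ sends $x$ to an element $x'\in X(\psi_1)$, which is fixed
by $\pi'(E_0)$. Consider
\[ g(w)=k!\,\lambda(x')(\pi w)+\sigma_{x'}(\pi'(w^P))/p^s.\]
This function is $E_0$-invariant, because $\pi$ and $\pi'$ agree
modulo~$R$. It is admissible by (\ref{eq:local}), the choice of $K$,
and the equality $d_\lambda(\pi'w)=d_\lambda(\pi w)$. Hence
$\sum_{i=0}^{p-1}g^{h^i}$ is $E$-invariant.

Doing this for one $x$ in each orbit, we get an equivariant family
$(g_x)$, each member of which is a sum of $p$ admissible functions.
So we can write
\[ g_x(w)=p\,k!\,\lambda_0(\pi w)+\tau_x(w^P)/p^s,\]
where $\tau_x\in\T_k(R_1^+,\psi_1^+)$ is constant modulo $p^s$ on
cosets of $\langle\zeta^+\rangle^{F^+}$, and
\[ \tau_x(w^P)\equiv p\,k!\,d_{\lambda_0}(\pi w)\pmod q.\]
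The right-hand side does not depend on $x$, which gives~(iii).

Now take the enlarged presentation with $\zeta^+$ replaced by
$(\zeta^+)^p$, together with $R_1^+$, $\psi_1^+$, and
$\lambda=p\,k!\,\lambda_0\pi$. The value of $\lambda$ on each
conjugate of $(\zeta^+)^p$ is $p^2k!\,\theta$, so (i) holds. The
function $\lambda+f$ is invariant because $(g_x)$ is equivariant.
Finally, $(\zeta^+)^p$ lies in the normal subgroup $\Phi(R_1^+)$. So
the class of $w^P$ in $V(R_1^+)$ depends only on $w$ modulo the normal
closure of $(\zeta^+)^p$, and (iv) follows.
\end{proof}

This gives the inductive step.

\begin{theorem}\label{th:step}
Let $\delta=3+v_p(k!\,N)$. There is an integer $m_0$, depending only
on $p$, $j$, and $b$, with the following property. If there is a
marked presentation of type $(a,m)$ and weight $n\geq1$, then there is
one of type $(a+v_p(L),m+m_0)$ and weight at least $n+s-\delta$.
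\end{theorem}

\begin{proof}
Take the data of Proposition~\ref{prop:first}, and write $U=U(\psi)$.
Since $p^s=Lq^2$, we have
\[ NLf(w)=N\tau_x(w^P)/q^2,\]
where $x$ is the class of $w^P$. Apply Theorem~\ref{th:gluing} to
$R_1$ and $\Omega=U^P$, and then Lemma~\ref{lem:rules}(ii). We find
that $NLf$ is boundedly $L$-realisable in $R$, say by~$\chi_1$. By
Lemma~\ref{lem:rules}(iv) and~(v), there is also a homomorphism
$\psi_2$ from a boundedly open subgroup of $R$ to $\Z/q$ that takes
the value $1$ on~$U^L$.

Enlarge with respect to a normal subgroup of $p$-power index contained
in the kernels of $\chi_1$ and $\psi_2$, and write $U^+=U(\psi\pi)$.
For $w\in U^+$, Lemma~\ref{lem:enlarge}(ii) and
Proposition~\ref{prop:first}(iv) give
\begin{equation}
\chi_1\pi'(w^L)=NLf(\pi'w)=NLf(\pi w).
\label{eq:correction}
\end{equation}
Let $K^+$ be the largest normal subgroup of $F^+$ contained in $R^+$
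and in the kernels of $\chi_1\pi'$, of $\psi_2\pi'$, and of all the
maps $(\lambda-\lambda^h)\pi$ with $h\in F$. These last maps are
killed by $p^s$, so $K^+$ is $m_0$-open in $R^+$ for a bounded~$m_0$.
It contains $\zeta^+$, by Lemma~\ref{lem:enlarge}(iii) and
Proposition~\ref{prop:first}(i). Define
\[ R^*=K^+\langle(U^+)^L\rangle,\qquad \psi^*=\psi_2\pi',\qquad
\chi^*=N\lambda\pi+\chi_1\pi'.\]

The homomorphism $\psi^*$ is $0$ on $K^+$ and $1$ on $(U^+)^L$, so it
is an invariant height on~$R^*$. On $K^+$, the homomorphism $\chi^*$
equals $N\lambda\pi$, which is invariant there. For $w\in U^+$,equation (\ref{eq:correction}) gives
\[ \chi^*(w^L)=NL\,(\lambda+f)(\pi w),\]
and this too is invariant. Therefore $\chi^*$ is invariant on~$R^*$.
Moreover, $\chi^*(\zeta^+)=N\lambda(\zeta)$ has order at least
$p^{n+s-\delta}$.

It remains to check the type. If $g^{p^m}\in R^+$, then
$g^{p^{m+m_0}}\in R^*$. If $g^i\in U^+$, then $g^{iL}\in U(\psi^*)$.
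So $(F^+,R^*,\psi^*,\chi^*,\zeta^+)$ is as required.
\end{proof}

We have no useful estimate for $m_0$, but none is needed. The exponent
of the group is governed by $\max(a,m)$, and $m$ returns to a constant
each time we create a new height.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $\varepsilon<1$. Put $l=v_p(L)$. Then
\[ l=bj+6b+4,\qquad s=3bj+6b+4,\]
and $\delta$ depends only on $p$ and~$j$. As $b$ grows, $(s-\delta)/l$
tends to $(3j+6)/(j+6)$. So we can choose first $j$ and then $b$ so
that $(s-\delta)/l>3-\varepsilon/2$. With $a_1$ as in
Lemma~\ref{lem:start}, choose $r$ so large that
\[ A=a_1+rl\qquad\text{and}\qquad B=r(s-\delta)-a_1\]
satisfy $B/A>3-\varepsilon/2$. Let $a_2=\max(rm_0,a_1+1)$.

Suppose that a finite group has exponent dividing $p^a$ and multiplier
of exponent at least $p^n$, where $a,n\geq a_2$. Apply
Lemma~\ref{lem:start} once and Theorem~\ref{th:step} $r$ times. We
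obtain a marked presentation of type $(a+A,a_1+rm_0)$ and weight at
least $n+B$. Since $a_1+rm_0\leq a+A$, it presents a finite group of
exponent dividing $p^{a+A}$ whose multiplier has exponent at least
$p^{n+B}$.

Start from $(\Z/p^{a_2})^2$, whose multiplier is cyclic of order
$p^{a_2}$, and repeat. For each $a\geq a_2$ we get a finite group
$F/R$ of exponent dividing $p^a$ whose multiplier has exponent at
least $p^n$, where $n=B\lfloor(a-a_2)/A\rfloor$. For large $a$, we
have $n\geq(3-\varepsilon)a$.

Choose $\chi$ and $\zeta$ as in Section~\ref{sec:defs}, and replace
$\chi$ by its $p$-primary part. Then $H_1=F/\ker\chi$ is a finite
$p$-group in which $R/\ker\chi$ is central. The image of $\zeta$ lies
in $Z(H_1)\cap H_1'$ and has order at least~$p^n$. To make the
exponent of the central quotient exactly $p^a$, let $H$ be the direct
product of $H_1$ and the group of unitriangular $3\times3$ matrices
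over $\Z/p^a$.
\end{proof}

\section{Some applications\label{sec:applic}}

Taking $\varepsilon=1/2$ in Theorem~\ref{th:main} gives:

\begin{corollary}
For each prime $p$, the ratio $\exp M(G)/(\exp G)^2$ is unbounded on
the class of finite capable $p$-groups. In particular,
\textup{(\ref{eq:conjecture})} is false, and it stays false if a
constant factor is allowed.
\end{corollary}

Let $R(2,n)$ be the largest finite group of exponent $n$ on two
generators $x$ and~$y$, and let $e_n$ be the order of
$y^{-n}x^{-n}(xy)^n$ in its multiplier. The proof of Moravec's theorem
shows that $\exp M(G)$ divides $ne_n$ for every finite group $G$ of
exponent~$n$; see \cite[Theorem~1]{vltwo}. Vaughan-Lee~\cite{vltwo}
found that $e_n=n$ for $n=2,3,4,5,7$. By Theorem~\ref{th:main}, this
pattern does not continue.

\begin{corollary}
Let $\varepsilon>0$. If $n$ is a sufficiently large power of $p$, then
$e_n\geq n^{2-\varepsilon}$.
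\end{corollary}

The Bogomolov multiplier $B_0(G)$ is the subgroup of $H^2(G,\Q/\Z)$
formed by the classes that vanish on all abelian subgroups. It is
isomorphic to the unramified Brauer group of the field of invariants
of a faithful complex representation of~$G$. If $G=F/R$ is finite,
then $B_0(G)$ is isomorphic to the quotient of $R\cap F'$ by the
subgroup generated by those commutators $[x,y]$ that lie in~$R$;
see~\cite{moravecbrauer}. Moravec~\cite{moravecbog} conjectured that
$\exp B_0(G)$ divides $\exp G$, and proved this for metabelian groups
and in several other cases. It also holds for $p$-groups of class at
most $2p-1$~\cite{xingzheng}.

\begin{corollary}
Let $\varepsilon>0$. For all sufficiently large $a$, there is a finite
group $G$ of exponent dividing $p^a$ with
$\exp B_0(G)\geq p^{(3-\varepsilon)a}$.
\end{corollary}

\begin{proof}
Let $F/R$ be a finite group of exponent $p^{a-1}$, and let $\chi$ and
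$\zeta$ be as in Section~\ref{sec:defs}, with $\chi(\zeta)$ of
order~$p^n$. Then $G=F/\Phi(R)$ has exponent dividing~$p^a$. By
Theorem~\ref{th:main}, it is enough to show that
$\exp B_0(G)\geq p^{n-1}$.

Suppose that $[x,y]\in\Phi(R)$, and let $E=\langle x,y\rangle R$. If
the abelian group $E/R$ is not cyclic, it maps onto $D/Z(D)$, where
$D$ is nonabelian of order~$p^3$. Since $E$ is free, this map lifts to
a homomorphism $E\to D$. The lift sends $R$ into $Z(D)$, so it kills
$\Phi(R)$. Then the images of $x$ and $y$ commute and generate $D$
modulo its center, which is impossible.

So $E/R$ is cyclic, and $[x,y]\in[R,F]\leq\ker\chi$. Hence $\chi$
induces a homomorphism on $B_0(G)$. Its value at
$\zeta^p\in\Phi(R)\cap F'$ has order $p^{n-1}$.
\end{proof}

\section{Related questions\label{sec:questions}}

The number $3$ in Theorem~\ref{th:main} has three sources. One factor
of $q$ comes from passing to $q$-th powers, one from
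Corollary~\ref{cor:exact}, and one from Theorem~\ref{th:gluing}. The
last step is possible because the functions $\tau_\rho$ are
$R$-invariant as integer-valued functions. The products $\tau J$ need
not be, and this keeps us from making a third correction.

\begin{question}
Is there a constant $d$ such that $\exp M(G)$ divides $(\exp G)^d$ for
all finite groups? Can one take $d=3$?
\end{question}

By the values of $e_n$ quoted above, a $p$-group that violates
(\ref{eq:conjecture}) has exponent at least~$8$. Our construction
needs much larger exponents.

\begin{question}
What is the least exponent of a $p$-group for which
\textup{(\ref{eq:conjecture})} fails? Can it fail for a group of prime
exponent?
\end{question}

Finally, our enlargements add many generators.

\begin{question}
Does Theorem~\ref{th:main} hold for groups with a bounded number of
generators?
\end{question}

\appendix
\section{Calculations with triangular matrices\label{app:matrices}}

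Here we prove Propositions~\ref{prop:triangular}
and~\ref{prop:product}. Let $\Gamma$ be the group of complex $q$-th
roots of unity, and let $\OO$ be the ring it generates. If
$1\neq t\in\Gamma$, then $1-t$ divides $q$ in $\OO$, so it is a unit
of $\OO[1/p]$.

For $I\subseteq\{1,\ldots,k\}$, consider the substitution that sends
$t_i$ to an indeterminate $T$ if $i\in I$, and to $1$ otherwise. Let
$\mathfrak{a}_k$ be the ideal of polynomials in $\Z[t_1,\ldots,t_k]$
that vanish under all these substitutions. Its zero set is a union of
lines through $(1,\ldots,1)$ when $k\geq1$, and $\mathfrak{a}_0=0$.

\begin{lemma}\label{lem:trace}
Let $y\in\Z[t_1,\ldots,t_k]$. Then $\Tr(y)$ is an integer, and
\[ \Tr(y)\equiv k!\,y(1,\ldots,1)\pmod q.\]
If $y\in\mathfrak{a}_k$, then $\Tr(y)\equiv0\pmod{q^2}$.
\end{lemma}

\begin{proof}
Put $t_0=1$. For a partition $\Pi$ of $\{0,\ldots,k\}$ into $r$
blocks, the tuples that are constant on the blocks form a subgroup
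$\Gamma_\Pi$ of $\Gamma^k$ of order $q^{r-1}$. By orthogonality of
characters, the sum of $y$ over $\Gamma_\Pi$ is an integer multiple of
$q^{r-1}$. M\"obius inversion on the lattice of partitions expresses
the sum of $y$ over the regular tuples as an integer combination of
these sums, in which the partition with one block has coefficient
$(-1)^kk!$. This proves the first two claims. If
$y\in\mathfrak{a}_k$, the terms with $r\leq2$ vanish.
\end{proof}

\begin{lemma}\label{lem:firstrow}
Let $\rho_1,\ldots,\rho_r$ be upper triangular representations of a
group $R$ over $\OO$, with diagonal entries in $\Gamma$ and with first
diagonal entry~$1$. Suppose that for $w\in\Omega$ each matrix
$\rho_i(w)^q-1$ is zero outside its first row, and let $c_i(w)$ be its
top right entry. Let $\alpha_i\in p^{-d}\OO$, and suppose that
$f=\sum\alpha_ic_i$ takes rational values on~$\Omega$. Then $f$
modulo $\Z$ is $q$-realisable, with a bound that depends only on $p$,
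$q$, $d$, and the largest degree of the~$\rho_i$.
\end{lemma}

\begin{proof}
Let $\beta\colon\OO[1/p]\to\Z[1/p]$ be a $\Z[1/p]$-linear map with
$\beta(1)=1$. Then $f=\sum\beta(\alpha_ic_i)$, so it is enough to
treat one term. Modulo $p^d$, the image of $\rho_i$ is a finite
$p$-group of bounded exponent. Let $R_0$ consist of the elements whose
image modulo $p^d$ agrees with the identity outside the first row. On
this subgroup the top right entry $c$ is a homomorphism into
$\OO/p^d\OO$, and $\beta(\alpha_ic)$ modulo $\Z$ is the required
homomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangular}]
Let $\mathbf{e}$ be the matrix unit in the top right position, and let
$w\in U(\psi)$. The upper left and lower right blocks of size $k+1$ of
$\rho(w)$ both have characteristic polynomial
$(T-1)\prod_i(T-t_i)$. By the Cayley--Hamilton theorem,
\[ (\rho(w)-1)\prod_i(\rho(w)-t_i)=y_\rho(w)\,\mathbf{e}.\]
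Since $\rho(h)\mathbf{e}=\mathbf{e}=\mathbf{e}\rho(h)$ for all
$h\in R$, the function $y_\rho$ is $R$-invariant. When every $t_i$ is
$1$, it becomes $\ell_0\cdots\ell_k$. So (i) and (ii) follow from
Lemma~\ref{lem:trace}.

Let $\rho_t$ be the specialisation of $\rho$ at a regular tuple~$t$.
Then $(T-1)\prod_i(T-t_i)$ divides $T^q-1$, and the quotient has the
value $q/\prod_i(1-t_i)$ at $T=1$. Therefore
\begin{equation}
\rho_t(w)^q=1+c_t(w)\,\mathbf{e},\qquad
c_t(w)=\frac{q\,y_\rho(w)(t)}{\prod_i(1-t_i)}.
\label{eq:qthpower}
\end{equation}
Now (iii) follows from Lemma~\ref{lem:firstrow}.
\end{proof}

For Proposition~\ref{prop:product} we need a second tuple of
eigenvalues, $x=(x_1,\ldots,x_k)$. Call a pair of tuples $(t,x)$ of
nonzero complex numbers \textit{separated} if $1,x_1,\ldots,x_k$ are
distinct and at least one of the following holds: no $x_v$ equals any
$t_u$; or no $x_v$ equals any $t_u^{-1}$.

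\begin{lemma}\label{lem:bezout}
Let $k\geq1$. There are a nonzero polynomial $g\in\Z[x]$, and
polynomials $\kappa_i\in\Z[t_1,\ldots,t_i,x]$ for $0\leq i\leq k$,
such that
\[ \kappa_i\equiv g\pmod{\mathfrak{a}_i\Z[t,x]},\]
and such that $\kappa_i$ vanishes at every pair that is not separated.
\end{lemma}

\begin{proof}
Fix $i$, and let
\[ A=\prod_{u,v}(t_u-x_v),\qquad B=\prod_{u,v}(t_ux_v-1).\]
Work over an algebraic closure of $\Q(x)$. At a zero of
$\mathfrak{a}_i$, all coordinates other than $1$ have a common
value~$T$. For $A$ to vanish there we need $T=x_v$ for some $v$, and
for $B$ to vanish we need $T=x_{v'}^{-1}$ for some~$v'$. These cannot
both hold. By the Nullstellensatz, $A$, $B$, and $\mathfrak{a}_i$
generate the unit ideal of $\Q(x)[t]$. Clearing denominators, we find
an element of the ideal $(A,B)$ of $\Z[t,x]$ that is congruent modulo
$\mathfrak{a}_i$ to some nonzero $g_i\in\Z[x]$.

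Let $g$ be the product of $g_0,\ldots,g_k$ and the Vandermonde
determinant of $1,x_1,\ldots,x_k$. Multiplying the element just found
by $g/g_i$ gives~$\kappa_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Take $g$ and the $\kappa_i$ from Lemma~\ref{lem:bezout}. Let
$\partial$ be a partial derivative of least total order with
$(\partial g)(1,\ldots,1)\neq0$, and let $N$ be this value. Changing
signs if necessary, $N>0$.

The derivatives of $x_v^q-1$ of positive order are divisible by~$q$.
So the map $y\mapsto(\partial y)(1,\ldots,1)$ is well defined modulo
$q$ on the free abelian group
\[ \Z[x]/(x_1^q-1,\ldots,x_k^q-1).\]
Lift it to an additive map $\Lambda$ into~$\Z$. By Leibniz's rule,
\[ \Lambda(gy)\equiv N\,y(1,\ldots,1)\pmod q.\]
By Fourier inversion, there are coefficients $\beta_x\in q^{-k}\OO$
with $\Lambda(y)=\sum_{x\in\Gamma^k}\beta_x\,y(x)$.

Since $R_1$ is free, it has an upper triangular representation
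$\sigma$ of degree $k+1$ over this ring, with diagonal
$(1,x_1^{\psi_1},\ldots,x_k^{\psi_1})$, whose superdiagonal becomes
$\nu_1,\ldots,\nu_k$ when every $x_v$ is~$1$. For $u\in U(\psi_1)$,
let $z(u)$ be the top right entry of $\prod_v(\sigma(u)-x_v)$. At
$x=(1,\ldots,1)$ it equals $\nu_1(u)\cdots\nu_k(u)$. Hence
\[ J(w)=\Lambda\bigl(g\,z(w^P)\bigr)\]
satisfies the required congruence.

It is enough to treat $\tau=\tau_\rho$, with $\rho$ of length
$i\leq k$. Write $t^P=(t_1^P,\ldots,t_i^P)$. The substitution
$t\mapsto t^P$ preserves $\mathfrak{a}_i$, so
$\kappa_i(t^P,x)\equiv g(x)$ modulo~$\mathfrak{a}_i$. Apply $\Tr$ in
the variables $t$ and $\Lambda$ in the variables~$x$. By
Lemma~\ref{lem:trace}, $\tau(w)J(w)$ is congruent modulo $q^2$ to the
integer
\begin{equation}
(-1)^i\sum_{t\text{ regular}}\ \sum_{x\in\Gamma^k}
\beta_x\,\kappa_i(t^P,x)\;y_\rho(w)(t)\;z(w^P)(x).
\label{eq:doublesum}
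\end{equation}
Only pairs for which $(t^P,x)$ is separated contribute. We will show
that, for such a pair, $y_\rho(w)(t)\,z(w^P)(x)$ is a fixed multiple
of a function of the kind considered in Lemma~\ref{lem:firstrow}.

Suppose first that no $x_v$ equals any $t_u^P$. Since $R_1$ is free,
it has an upper triangular representation $\gamma$ over $\OO$ of
degree $i+k+2$ whose upper left block is $\rho_t$ and whose lower
right block is the specialisation $\sigma_x$. The two blocks overlap
in one diagonal entry, which is~$1$. Let $w\in U(\psi)$ and put
$W=\gamma(w^P)$.

Delete the first row and column of~$W$. What remains is block
triangular, with two diagonal blocks. The first has eigenvalues
$t_1^P,\ldots,t_i^P,1$, and its $q$-th power is the identity
by~(\ref{eq:qthpower}). The second has the distinct eigenvalues
$x_1,\ldots,x_k$, so its $q$-th power is the identity as well. The two
blocks have no eigenvalue in common, so the matrix is similar to their
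direct sum. Therefore $W^q-1$ is zero outside its first row.

By (\ref{eq:qthpower}), that row consists of $i+1$ zeros followed by a
vector $\mathbf{v}$ of length $k+1$ whose first entry is $Pc_t(w)$.
Since $W$ fixes the first standard column vector,
\[ (W^q-1)W=W(W^q-1)=W^q-1.\]
Thus $\mathbf{v}\,\sigma_x(w^P)=\mathbf{v}$. The eigenvalue $1$ of
$\sigma_x(w^P)$ is simple. By the Cayley--Hamilton theorem, its left
eigenspace is spanned by the first row of
$\prod_v(\sigma_x(w^P)-x_v)$, which begins with $\prod_v(1-x_v)$ and
ends with $z(w^P)(x)$. So the top right entry of $W^q$ is
\begin{equation}
\frac{Pq}{\prod_u(1-t_u)\prod_v(1-x_v)}\;
y_\rho(w)(t)\;z(w^P)(x).
\label{eq:corner}
\end{equation}

Now suppose that no $x_v$ equals any $t_u^{-P}$. Replace $\rho_t$ by
its dual, with the basis written in reverse order. This representation
is upper triangular. At $w$ it has diagonal
$(1,t_i^{-1},\ldots,t_1^{-1},1)$ and $q$-th power
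$1-c_t(w)\mathbf{e}$. The same argument then yields the negative
of~(\ref{eq:corner}).

In both cases the constant in (\ref{eq:corner}) is a unit of
$\OO[1/p]$ that depends only on $P$, $q$, $t$, and~$x$. By
Lemma~\ref{lem:firstrow}, the expression (\ref{eq:doublesum}) divided
by $q^2$, viewed as a function of $w^P$, is boundedly $q$-realisable
in~$R_1$. Lemma~\ref{lem:rules}(ii) now shows that $\tau J/q^2$ is
boundedly $Pq$-realisable in~$R$.
\end{proof}

\end{document}
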